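\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\bs}{\boldsymbol}
\newcommand{\nn}{\nonumber}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\detn}[1]{\mathrm{det}_{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Five vertex models, Grothendieck polynomials\\ and telescoping determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motegi and Sakai identified the wavefunctions of a family of five vertex models with Grothendieck polynomials, and obtained from this a Cauchy identity for sums over a rectangle. We prove both results using only column operations and telescoping sums. The Cauchy identity follows from the observation that its kernel changes by a matrix of rank one when either the number of sites or the number of particles is changed by one, and that the two changes have a common column vector. The determinant formula for the off-shell scalar products is a corollary.
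\end{abstract}

\section{Introduction}

Many identities for Schur polynomials \cite{Mac} can be read off from their expression as a ratio of determinants. The Grothendieck polynomials \cite{LS}, which replace them in the $K$-theory of Grassmannians, have an expression of the same kind \cite{IN}:
\begin{align}
G_\lambda(\bs z;\beta)=
\frac{\detn N\bigl(z_j^{\lambda_k+N-k}(1+\beta z_j)^{k-1}\bigr)}
{\prod_{1\le j<k\le N}(z_j-z_k)}. \label{G}
\end{align}
Here $\bs z=(z_1,\dots,z_N)$, and $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$ is a partition. Motegi and Sakai \cite{MS} showed that these polynomials and their duals
\begin{align}
\overline G_\lambda(\bs y;\beta)=
\frac{\detn N\bigl(y_j^{\lambda_k+N-k}(1+\beta y_j^{-1})^{1-k}\bigr)}
{\prod_{1\le j<k\le N}(y_j-y_k)} \label{Gbar}
\end{align}
are, up to normalization, the wavefunctions of a five vertex model with $N$ particles on $M$ sites. They went on to prove the Cauchy identity
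\begin{align}
&\sum_{\lambda\subseteq(M-N)^N}G_\lambda(\bs z;\beta)\overline G_\lambda(\bs y;\beta)\nn\\
&\qquad=\prod_{1\le j<k\le N}\frac1{(z_j-z_k)(y_j-y_k)}\,
\detn N\left[\frac{(z_jy_k)^M-\{(1+\beta z_j)/(1+\beta y_k^{-1})\}^{N-1}}{z_jy_k-1}\right].
\label{cauchy}
\end{align}
For $\beta=0$ this is an instance of the Cauchy--Binet formula. For $\beta\ne0$ that formula does not apply directly, since the $k$th columns in \eqref{G} and \eqref{Gbar} depend on $k$ as well as on $\lambda_k+N-k$.

In \cite{MS}, the wavefunctions are found by diagonalizing a matrix product representation, and \eqref{cauchy} then comes from an Izergin--Korepin analysis of the scalar products. Later derivations of the wavefunctions use set-valued tableaux \cite{GK}, divided difference recursions \cite{WZ}, or the Yang--Baxter equation together with interpolation \cite{GKWZ}. A factorial version of \eqref{cauchy} is given in \cite{GK}, and periodic relatives of it are proved in work on the TASEP \cite{BL,Li}. The shortest earlier route to \eqref{cauchy} that we know is through a result of Gavrilova and Petrov \cite[Proposition 2.2]{GP}, applied to truncated powers; see also \cite{Jo} for the technique. There one moves $N(N-1)/2$ difference operators from one determinant to the other by summation by parts, checks that the boundary terms vanish at each stage, applies the Cauchy--Binet formula, and evaluates the resulting Gram matrix.

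In this paper, we obtain \eqref{cauchy} by telescoping its right-hand side in $M$. The increment of the determinant is the part of the sum in which the last particle sits at site $M$, and one column operation shows this. The proof involves no vertex model, no boundary terms, no Cauchy--Binet formula and no determinant evaluation. The wavefunctions are also obtained by one column operation, without the Yang--Baxter equation. Together these arguments prove Theorem 4.1, Lemma 5.2 and Theorem 5.3 of \cite{MS} in full, and no result from the literature is assumed.

Some ingredients are borrowed. The matrix elements of a single row of the lattice, and the reflection which gives the dual wavefunction, are in \cite{MS2}. That paper deduces a branching rule from the wavefunction formula, and we argue in the opposite direction. The column operation of section 3 is a deformation of the classical proof of the branching rule for Schur polynomials (see \cite[Chapter 8]{GW}), and similar operations are used for flagged Grothendieck polynomials in \cite{MaS}. The expansion of a rank one perturbation of a determinant is also classical, and is applied to Cauchy determinants in \cite{BL,Li}. What we add is Lemma \ref{telescope}, and the matrices \eqref{K} to which it applies.

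Section 2 fixes the model, and section 3 computes its wavefunctions. In section 4 we identify them with Grothendieck polynomials and prove the Cauchy identity; the latter proof can be read on its own. The scalar products are evaluated in section 5, and section 6 concludes.

\section{The five vertex models}

Let $\alpha\in\mathbb C$, and let $\mathbb C^2$ have the basis $|0\ket$ (empty) and $|1\ket$ (occupied). The $L$-operator of \cite{MS} acts on the tensor product of an auxiliary space $\mathbb C^2$ and the space $\mathbb C^2$ of one site. In the basis $|00\ket,|01\ket,|10\ket,|11\ket$, with the auxiliary label first, it is
\begin{align}
L(u)=\begin{pmatrix}
u&0&0&0\\ 0&0&1&0\\ 0&1&\alpha u-u^{-1}&0\\ 0&0&0&\alpha u
\end{pmatrix}. \label{L}
\end{align}
Writing $L_j(u)$ for its action on the $j$th of $M$ sites, we decompose the monodromy matrix in the auxiliary space as
\begin{align}
T(u)=L_M(u)\cdots L_1(u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}.
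\end{align}
Thus $B(u)=\bra0|T(u)|1\ket$ adds a particle and $C(u)=\bra1|T(u)|0\ket$ removes one. For $1\le x_1<\dots<x_N\le M$, let $|x\ket=|x_1\cdots x_N\ket$ be the basis vector whose occupied sites are $x_1,\dots,x_N$, and let $|\Omega\ket$ be the one with no particles. The off-shell state vectors are
\begin{align}
|\psi(\{v\}_N)\ket=B(v_N)\cdots B(v_1)|\Omega\ket,\qquad
\bra\psi(\{u\}_N)|=\bra\Omega|C(u_1)\cdots C(u_N).
\end{align}
Theorem \ref{wave} will show that the order of the factors is immaterial.

Throughout, $1\le N\le M$ and $\Delta(\bs z)=\prod_{j<k}(z_k-z_j)$. All identities are identities of rational functions, so we may take the variables generic when proving them.

\section{Wavefunctions}

In this section, we evaluate the components of the state vectors. We use the variables
\begin{align}
z_j=\alpha-v_j^{-2},\qquad y_j^{-1}=\alpha-u_j^{-2}. \label{vars}
\end{align}

\begin{theorem}\label{wave}
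For every $\alpha$ and every configuration $x$,
\begin{align}
\bra x|\psi(\{v\}_N)\ket&=\frac{\prod_{j=1}^Nv_j^{M-1}}{\Delta(\bs z)}\,
\detn N\bigl(z_j^{x_k-1}(\alpha-z_j)^{N-k}\bigr), \label{wave1}\\
\bra\psi(\{u\}_N)|x\ket&=\frac{\prod_{j=1}^Nu_j^{M-1}y_j^{N-M}}{\Delta(\bs y)}\,
\detn N\bigl(y_j^{x_k-1}(\alpha-y_j^{-1})^{k-1}\bigr). \label{wave2}
\end{align}
\end{theorem}

These become the two formulae of \cite[Theorem 4.1]{MS} on inserting \eqref{vars} and
\begin{align}
\Delta(\bs z)=\prod_{j}v_j^{2-2N}\prod_{j<k}(v_k^2-v_j^2),\qquad
\Delta(\bs y)=\prod_{j}y_j^{N-1}u_j^{2-2N}\prod_{j<k}(u_j^2-u_k^2). \label{vdm}
\end{align}
The proof adds one $B$-operator at a time, so we begin with its matrix elements (cf.\ \cite[section 3]{MS2}).

\begin{lemma}\label{row}
Put $t=\alpha-v^{-2}$. The element $\bra x_1\cdots x_N|B(v)|p_1\cdots p_{N-1}\ket$ vanishes unless $x_k\le p_k<x_{k+1}$ for all $k<N$, and in that case it equals
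\begin{align}
v^{M-1}t^{x_1-1}\prod_{k=1}^{N-1}w(x_k,p_k,x_{k+1}),\qquad
w(a,p,b)=\begin{cases}\alpha\,t^{b-p-1}&(p=a),\\ (\alpha-t)\,t^{b-p-1}&(p>a).\end{cases}
\end{align}
\end{lemma}

\begin{proof}
View the auxiliary space as a carrier which passes the sites $1,\dots,M$, starting full and ending empty. After division by $v$, the five weights in \eqref{L} are as follows. Passing an empty site has weight $1$ for an empty carrier and $t$ for a full one. Dropping a particle has weight $v^{-1}$, and so has picking one up. The vertex $|11\ket\to|11\ket$ has weight $\alpha$, and we read it as a drop followed by a pick-up at the same site.

With this reading the drops occur exactly at the $x_k$ and the pick-ups exactly at the $p_k$. They alternate, which gives the stated inequalities, and each such $p$ gives exactly one history of the carrier. The full carrier passes $x_1-1$ empty sites before $x_1$, and $x_{k+1}-p_k-1$ between $p_k$ and $x_{k+1}$. The pair $x_k,p_k$ contributes $\alpha$ if $p_k=x_k$ and $v^{-2}=\alpha-t$ otherwise. The last drop contributes $v^{-1}$. Restoring the factor $v^M$ gives the result.
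\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}]
For $a<b$ we have
\begin{align}
(t-z)\sum_{p=a}^{b-1}w(a,p,b)z^{p-1}=(\alpha-z)t^{b-a}z^{a-1}-(\alpha-t)z^{b-1}. \label{geom}
\end{align}
Indeed, with $H_p=t^{b-p}z^{p-1}$ the left side telescopes to $\alpha(H_a-H_{a+1})+(\alpha-t)(H_{a+1}-H_b)$, and $tH_{a+1}=zH_a$.

Let $\phi_k(z)=z^{x_k-1}(\alpha-z)^{N-k}$, let $D_N(x)=\detn N(\phi_k(z_j))$, and put $t=z_N$. For $k=1,\dots,N-1$ in turn, replace the column $\phi_k$ by
\begin{align}
t^{x_{k+1}-x_k}\phi_k(z)-(\alpha-t)\phi_{k+1}(z)
=(t-z)\sum_{p=x_k}^{x_{k+1}-1}w(x_k,p,x_{k+1})\,z^{p-1}(\alpha-z)^{N-1-k},
\end{align}
where the equality is \eqref{geom}. This multiplies the determinant by $t^{x_N-x_1}$ and turns its last row into $(0,\dots,0,t^{x_N-1})$. Expanding along that row and using linearity in each column, we get
\begin{align}
D_N(x)=\prod_{j=1}^{N-1}(z_N-z_j)\sum_{x_k\le p_k<x_{k+1}}
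t^{x_1-1}\prod_{k=1}^{N-1}w(x_k,p_k,x_{k+1})\,D_{N-1}(p).
\end{align}
By Lemma \ref{row}, this says that the right side of \eqref{wave1} for $N$ particles is obtained from that for $N-1$ particles by applying $B(v_N)$. Both sides of \eqref{wave1} are $1$ when there are no particles, so \eqref{wave1} follows by induction.

The matrix \eqref{L} is symmetric. Hence $T(u)^\tp=L_1(u)\cdots L_M(u)$, and $C(u)^\tp$ is $B(u)$ with the order of the sites reversed. Therefore $\bra\psi(\{u\}_N)|x\ket$ is given by \eqref{wave1} with $v_j$, $z_j$, $x_k$ replaced by $u_j$, $y_j^{-1}$, $M+1-x_{N+1-k}$. Reversing the columns and using $\Delta(\bs y^{-1})=(-1)^{N(N-1)/2}\Delta(\bs y)\prod_jy_j^{1-N}$ gives \eqref{wave2}.
\end{proof}

\section{Grothendieck polynomials and the Cauchy identity}

The rule $x_k=\lambda_{N+1-k}+k$ is a bijection between partitions $\lambda\subseteq(M-N)^N$ and configurations $1\le x_1<\dots<x_N\le M$. Reversing the columns in \eqref{G} and \eqref{Gbar}, we have
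\begin{align}
G_\lambda(\bs z;\beta)=\frac{\det[f_1(x_1),\dots,f_N(x_N)]}{\Delta(\bs z)},\qquad
\overline G_\lambda(\bs y;\beta)=\frac{\det[g_1(x_1),\dots,g_N(x_N)]}{\Delta(\bs y)},
\label{columns}
\end{align}
where the column vectors $f_n(m),g_n(m)\in\mathbb C^N$ have the entries
\begin{align}
f_n(m)_j=z_j^{m-1}(1+\beta z_j)^{N-n},\qquad
g_n(m)_k=y_k^{m-1}(1+\beta y_k^{-1})^{n-N}. \label{fg}
\end{align}
Taking a factor $\alpha$ out of each $\alpha-z_j$ and $\alpha-y_j^{-1}$ in Theorem \ref{wave} now gives \cite[Lemma 5.2]{MS}.

\begin{corollary}\label{groth}
For $\alpha\ne0$ and $\beta=-1/\alpha$,
\begin{align}
\bra x|\psi(\{v\}_N)\ket&=\alpha^{N(N-1)/2}\prod_{j=1}^Nv_j^{M-1}\;G_\lambda(\bs z;\beta),\nn\\
\bra\psi(\{u\}_N)|x\ket&=\alpha^{N(N-1)/2}\prod_{j=1}^Nu_j^{M-1}y_j^{N-M}(1+\beta y_j^{-1})^{N-1}\;
\overline G_\lambda(\bs y;\beta).
\end{align}
\end{corollary}

We come to the main result.

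\begin{theorem}\label{main}
The Cauchy identity \eqref{cauchy} holds for all $1\le N\le M$ and all $\beta$.
\end{theorem}

It rests on the following lemma, in which the vectors are arbitrary.

\begin{lemma}\label{telescope}
Suppose that $N\times N$ matrices $K_n(m)$ and vectors $f_n(m),g_n(m),h_n(m)\in\mathbb C^N$ satisfy $K_1(0)=0$ and, for all $m\ge1$,
\begin{align}
K_n(m)&=K_n(m-1)+f_n(m)g_n(m)^\tp &&(1\le n\le N), \label{site}\\
K_{n-1}(m-1)&=K_n(m-1)+f_n(m)h_n(m)^\tp &&(2\le n\le N). \label{particle}
\end{align}
Then for every $M\ge0$,
\begin{align}
\det K_N(M)=\sum_{1\le x_1<\dots<x_N\le M}
\det[f_1(x_1),\dots,f_N(x_N)]\,\det[g_1(x_1),\dots,g_N(x_N)]. \label{sum}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $N$; the case $N=1$ is immediate from \eqref{site}. By \eqref{particle}, $K_N(0)$ is a sum of $N-1$ matrices of rank at most one, so $\det K_N(0)=0$. It therefore suffices to show that $\det K_N(m)-\det K_N(m-1)$ is the sum of the terms of \eqref{sum} with $x_N=m$.

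Write $f=f_N(m)$ and $g=g_N(m)$. Let $X[k]$ denote a matrix $X$ with its $k$th column replaced by $f$, and let $X^{jk}$ denote $X$ with row $j$ and column $k$ deleted. Then
\begin{align}
\det K_N(m)-\det K_N(m-1)
&=\sum_k g_k\det K_N(m-1)[k]\nn\\
&=\sum_k g_k\det K_{N-1}(m-1)[k]\nn\\
&=\sum_{j,k}(-1)^{j+k}f_jg_k\det K_{N-1}(m-1)^{jk}. \label{step}
\end{align}
The first equality is \eqref{site} and linearity in the columns. The second is \eqref{particle}, since adding multiples of the column $f$ to the other columns does not change a determinant. The third is the expansion along that column.

The matrices $K_n(\cdot)^{jk}$ with $n\le N-1$ satisfy the hypotheses of the lemma, with entry $j$ deleted from each $f_n$ and entry $k$ from each $g_n$ and $h_n$. So by induction $\det K_{N-1}(m-1)^{jk}$ is a sum over $x_1<\dots<x_{N-1}<m$ of products of two minors. For fixed $x_1,\dots,x_{N-1}$, the sums over $j$ and $k$ in \eqref{step} are then the expansions of
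\[
\det[f_1(x_1),\dots,f_{N-1}(x_{N-1}),f]\quad\text{and}\quad
\det[g_1(x_1),\dots,g_{N-1}(x_{N-1}),g]
\]
along their last columns, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f_n,g_n$ from \eqref{fg}, and set
\begin{align}
K_n(m)_{jk}=\frac{q^mr^{N-n}-r^{N-1}}{q-1},\qquad
q=z_jy_k,\quad r=\frac{1+\beta z_j}{1+\beta y_k^{-1}}. \label{K}
\end{align}
Then $K_1(0)=0$, and $K_N(M)$ is the matrix in \eqref{cauchy}. Moreover
\begin{align*}
K_n(m)_{jk}-K_n(m-1)_{jk}&=q^{m-1}r^{N-n}=f_n(m)_j\,g_n(m)_k,\\
K_{n-1}(m-1)_{jk}-K_n(m-1)_{jk}&=q^{m-1}r^{N-n}\,\frac{r-1}{q-1}
=f_n(m)_j\,g_n(m)_k\,\frac{\beta}{y_k+\beta}.
\end{align*}
Thus Lemma \ref{telescope} applies with $h_n(m)_k=\beta g_n(m)_k/(y_k+\beta)$. Dividing \eqref{sum} by $\Delta(\bs z)\Delta(\bs y)$ and using \eqref{columns} gives \eqref{cauchy}.
\end{proof}

\section{Scalar products}

The determinant formula for the scalar products (see \cite{Bo} and \cite[Theorem 3.2]{MS}) is an input to the original proof of \eqref{cauchy}. Here it follows by a change of variables.

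\begin{corollary}
Let $a(u)=u^M$ and $d(u)=(\alpha u-u^{-1})^M$. Then
\begin{align}
\bra\psi(\{u\}_N)|\psi(\{v\}_N)\ket
=\frac{\detn NQ}{\prod_{j<k}(u_j^2-u_k^2)(v_k^2-v_j^2)},
\end{align}
where
\begin{align}
Q_{jk}=\frac{a(u_j)d(v_k)v_k^{2(N-1)}-a(v_k)d(u_j)u_j^{2(N-1)}}{v_k/u_j-u_j/v_k}.
\end{align}
\end{corollary}

\begin{proof}
Both sides are polynomials in $\alpha$, so we may assume $\alpha\ne0$ and put $\beta=-1/\alpha$. Then $\alpha(1+\beta z_j)=v_j^{-2}$ and $\alpha(1+\beta y_j^{-1})=u_j^{-2}$. Summing the product of the two formulae of Corollary \ref{groth} over $x$ and using Theorem \ref{main}, we find
\[
\bra\psi(\{u\}_N)|\psi(\{v\}_N)\ket
=\prod_{j=1}^N(u_jv_j)^{M-1}y_j^{N-M}u_j^{2-2N}\;
\frac{\det K_N(M)}{\Delta(\bs z)\Delta(\bs y)}.
\]
By \eqref{vars} we have $d(v_k)=(v_kz_k)^M$, $d(u_j)=(u_j/y_j)^M$ and $v_k/u_j-u_j/v_k=u_jv_k(z_k-y_j^{-1})$. Hence
\[
Q_{jk}=(u_jv_k)^{M-1}y_j^{1-M}v_k^{2N-2}K_N(M)_{kj},
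\]
and \eqref{vdm} completes the proof.
\end{proof}

\section{Conclusion}

We have derived the wavefunctions, the Cauchy identity and the scalar products of the five vertex models from the geometric sum \eqref{geom} and the two rank one relations \eqref{site} and \eqref{particle}. The first of these relations makes the determinant telescope in the number of sites. The second lowers the number of particles at no cost, because it contains the same column $f_n(m)$.

The lemma applies equally when there is a parameter for each site and each particle, as in the factorial and multiparameter settings of \cite{GK,GP}. With $R_{n,m}(z)=\prod_{l=1}^m(z-a_l)\prod_{i=n}^{N-1}(1+\beta_iz)$, its hypotheses hold for
\begin{gather*}
K_n(m)_{jk}=\frac1{z_j-s_k}\left(\frac{R_{n,m}(z_j)}{R_{n,m}(s_k)}-\frac{R_{1,0}(z_j)}{R_{1,0}(s_k)}\right),\\
f_n(m)_j=R_{n,m-1}(z_j),\qquad g_n(m)_k=\frac1{R_{n,m}(s_k)},\qquad
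h_n(m)_k=\frac{\beta_{n-1}}{R_{n-1,m-1}(s_k)},
\end{gather*}
by the same two subtractions as in the proof of Theorem \ref{main}. Equation \eqref{sum} is then the corresponding Cauchy identity.

\end{document}
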